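\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[On the Strong Maximum Principle]{On the Strong Maximum Principle
for a class of non elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by one explicit comparison function, of the Strong
Maximum Principles of Bertone, Cellina and Marchini for
$$\sum_{i=1}^N g_i(u_{x_i}^2)u_{x_ix_i}\leq0,$$
where the $g_i$ may vanish at zero. The same function leads to a sharp
condition on the degeneracy.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq2$, let $\Omega$ be a connected open subset of $\mathbb R^N$ and,
given continuous functions $g_i:[0,+\infty)\to[0,+\infty)$, set
\begin{equation}\label{F}
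F(u)=\sum_{i=1}^N g_i(u_{x_i}^2)u_{x_ix_i}.
\end{equation}
Our subject is the following property of $F$.

\medskip
{\it The Strong Maximum Principle:\\
A continuous supersolution of $F(u)=0$ that has a global minimum point in
$\Omega$ is constant.}
\medskip

For elliptic operators this goes back to Hopf \cite{h}. Degenerate
quasilinear equations are studied in \cite{v,ps}, minimizers of rotationally
symmetric functionals in \cite{cel}, and functionals with a generalized
symmetry in \cite{gs}.

The operator (\ref{F}) has no rotational symmetry in general, and it loses
ellipticity wherever $u_{x_i}=0$ for some $i$ with $g_i(0)=0$. Bertone,
Cellina and Marchini \cite{bcm} proved the Principle for it in two cases. Let
$g=g_N$ be the smallest of the coefficients near zero, and put
$$G(\xi)=\int_0^\xi\frac{g(\zeta^2/N)}{\zeta}\,d\zeta.$$
The first case \cite[Theorem 1]{bcm} is $G\equiv+\infty$; there a radial
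subsolution suffices. The second and main one \cite[Theorem 3]{bcm} concerns
\begin{equation}\label{FN}
F(u)=\sum_{i=1}^{N-1}u_{x_ix_i}+g(u_{x_N}^2)u_{x_Nx_N}
\end{equation}
when $G$ is finite and, for some $K>0$ and all small $\xi>0$,
\begin{equation}\label{K}
\sqrt{g(\xi^2/N)}\leq K\left(e^{G(\xi)}-1\right).
\end{equation}
There the subsolution surrounds a flat convex body. It is glued together from
many shifted copies of the solution of an ordinary differential equation, and
the size of the body is estimated through Riemann sums. We know of no other
proof of this result.

In section 3 we obtain both theorems at once, under weaker hypotheses, by
comparing $u$ on a box with
$$v=\epsilon\,e^{-\mu x_N}\cos(\lambda x_1)\cdots\cos(\lambda x_{N-1})-\epsilon^3.$$
The comparison involves only the set where $v>0$. On that set $|v_{x_N}|$ is
bounded away from zero, so the degeneracy is never met. The proof is
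self-contained and does not pass through Hopf's boundary lemma, whose validity
is also studied in \cite{bcm} and is not discussed here. Section 4 is a
complement, not needed for these theorems: it shows that, for (\ref{FN}), the
Principle holds exactly when $\int_0\sqrt{g(t)}\,dt/t$ diverges.

The comparison method is Hopf's, and the use of a non radial subsolution for
this problem comes from \cite{bcm}. An exponential times cosines is the
classical Phragm\'en--Lindel\"of function of a half strip. Using an equation
only where the gradient is not small is also a familiar idea; see for instance
\cite{is}. The one dimensional profile in section 4 is of the kind used in
\cite{v,ps} for equations with absorption.

\section{Preliminary results}

Set $a_i(p)=\int_0^pg_i(s^2)\,ds$. Each $a_i$ is odd and non decreasing, and
$F(u)=\sum_i\left(a_i(u_{x_i})\right)_{x_i}$ for smooth $u$. Two assumptions
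are in force throughout.

\medskip
{\it Assumption (M):\\
There are $\overline t\in(0,1)$ and a continuous non decreasing function $g$
on $[0,\overline t\,]$, positive on $(0,\overline t\,]$, such that
$g\leq g_i\leq1$ on $[0,\overline t\,]$ for $i=1,\dots,N$.}

\medskip
{\it Assumption (G):\\
There is $C$ such that $|a_i(p)|\leq C|p|$ for all $p\in\mathbb R$ and all $i$.}
\medskip

Both follow from the standing hypotheses of \cite{bcm}, with $g=g_N$. In that
paper, on some interval $(0,\overline t\,]$, one has $0<g_N\leq g_i\leq1$ and
$(tg_N(t))'$ is non decreasing. So $tg_N(t)$ is convex and vanishes at $0$;
hence $g_N$ is non decreasing, and (M) holds. Furthermore
$\int_0^pa_i=\frac12f_i(p^2)p^2$ with $f_i$ bounded. For $p>0$ this gives
$pa_i(p)\leq\int_0^{2p}a_i\leq2p^2\sup f_i$, which is (G).

\begin{definition}
By a supersolution we mean a function $u\in W^{1,2}(\Omega)\cap C(\Omega)$
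such that
$$\sum_{i=1}^N\int_\Omega a_i(u_{x_i})\,\eta_{x_i}\,dx\geq0
\quad\mbox{ for all }\eta\in C_0^\infty(\Omega),\ \eta\geq0.$$
\end{definition}

This is the notion used in \cite{bcm}. By (G) and mollification, every non
negative $\eta\in W^{1,2}(\Omega)$ with compact support is an admissible test
function. The whole setting is invariant under adding a constant to $u$, and
under translations, reflections and permutations of the coordinates.

We need the standard comparison argument in the following form.

\begin{lemma}\label{comp}
Let $u$ be a supersolution, let $\omega$ be a bounded open set with
$\overline\omega\subset\Omega$, and let $v\in C^2(\overline\omega)$. Suppose
that $v\leq u$ on $\partial\omega$, and that $F(v)>0$ at each point of
$\omega$ where $v>u$. Then $v\leq u$ in $\overline\omega$.
\end{lemma}

\begin{proof}
If not, for small $\sigma>0$ the function $\eta=(v-u-\sigma)^+$ has compact
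support in $\omega$ and does not vanish identically. Integrate by parts, and
use $\eta$ as a test function for $u$:
\begin{align*}
0<\int_\omega F(v)\,\eta\,dx
&=-\sum_i\int_\omega a_i(v_{x_i})\,\eta_{x_i}\,dx\\
&\leq-\sum_i\int_{\{\eta>0\}}
\bigl(a_i(v_{x_i})-a_i(u_{x_i})\bigr)(v_{x_i}-u_{x_i})\,dx.
\end{align*}
The last expression is $\leq0$, since each $a_i$ is non decreasing. This is a
contradiction.
\end{proof}

\section{A sufficient condition for the Strong Maximum Principle}

\begin{theorem}[Strong Maximum Principle]\label{main}
Assume (M), (G) and
\begin{equation}\label{log}
\limsup_{t\to0^+}\ g(t)(\ln t)^2>0.
\end{equation}
Then a supersolution that attains its minimum in $\Omega$ is constant.
\end{theorem}

Theorems 1 and 3 of \cite{bcm} are contained in the next statement. The second
of them is thereby extended from (\ref{FN}) to the general operator (\ref{F}).

\begin{corollary}\label{cor}
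Assume (M) and (G). If $G\equiv+\infty$, or if (\ref{K}) holds for all small
$\xi>0$, then a supersolution that attains its minimum in $\Omega$ is constant.
\end{corollary}

\begin{proof}
It is enough to check (\ref{log}). Suppose it fails. Then the positive, non
decreasing function $S(t)=\sup_{0<s\leq t}g(s)(\ln s)^2$ tends to $0$ as
$t\to0^+$. For small $t=\xi^2/N$,
$$G(\xi)=\frac12\int_0^t\frac{g(s)}{s}\,ds\leq\frac{S(t)}{2|\ln t|}\leq1.$$
So $G$ is finite, and (\ref{K}) must hold. As $e^G-1\leq2G$ for $0\leq G\leq1$,
we get $g(t)(\ln t)^2\leq K^2S(t)^2$ for all small $t$. Taking suprema,
$S(t)\leq K^2S(t)^2$, that is, $S(t)\geq K^{-2}$. This contradicts $S(t)\to0$.
\end{proof}

Write $x=(x',x_N)$, and set
$$Q_r=[-r,r]^{N-1},\qquad\psi_r(x')=\prod_{i=1}^{N-1}\cos\frac{\pi x_i}{2r}.$$
Theorem \ref{main} rests on the following estimate.

\begin{lemma}\label{box}
Let $u\geq0$ be a supersolution. Let $0<r\leq1$,
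$0<\epsilon\leq\overline t^{\,1/6}$ and
\begin{equation}\label{ell}
\frac{\epsilon|\ln\epsilon|}{\sqrt{\overline t}}\leq\ell\leq
\frac{r}{2\sqrt N}\,|\ln\epsilon|\sqrt{g(\epsilon^6)}.
\end{equation}
If $\mathcal R=Q_r\times[0,2\ell]\subset\Omega$ and $u\geq\epsilon$ on
$Q_r\times\{0\}$, then
$$u(x)\geq\epsilon^2\left(\psi_r(x')-\epsilon\right)
\quad\mbox{ on }Q_r\times[0,\ell].$$
\end{lemma}

\begin{proof}
Put $\lambda=\pi/(2r)$ and $\mu=|\ln\epsilon|/\ell$, so that
$e^{-\mu\ell}=\epsilon$. By (\ref{ell}),
$$\mu\epsilon\leq\sqrt{\overline t}\quad\mbox{ and }\quad
\mu^2g(\epsilon^6)\geq4N/r^2>N\lambda^2;$$
in particular $\mu>\lambda>1$. On $\mathcal R$ define
$$w=\epsilon\,e^{-\mu x_N}\psi_r(x'),\qquad v=w-\epsilon^3.$$
We have $v\leq\epsilon$ on the face $x_N=0$, and $v\leq0$ on all the other
faces. Thus $v\leq u$ on $\partial\mathcal R$.

Since $|v_{x_i}|\leq\mu\epsilon\leq\sqrt{\overline t}$ for every $i$, the
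bounds in (M) apply. At a point where $v>u\geq0$ we have $w>\epsilon^3$, hence
$|v_{x_N}|=\mu w>\epsilon^3$, and so
$$F(v)=\Bigl(\mu^2g_N(v_{x_N}^2)-\lambda^2\sum_{i=1}^{N-1}g_i(v_{x_i}^2)\Bigr)w
\geq\bigl(\mu^2g(\epsilon^6)-(N-1)\lambda^2\bigr)w>0.$$
Lemma \ref{comp} gives $u\geq v$ in $\mathcal R$. Finally,
$e^{-\mu x_N}\geq\epsilon$ for $x_N\leq\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
a) We may suppose that $\min_\Omega u=0$ and that $u$ is positive at some
point; we show that it is then positive everywhere, which is absurd. Any two
points of $\Omega$ are joined in $\Omega$ by finitely many segments parallel
to the axes. So it suffices to show that positivity passes from one end of
such a segment to the other. By invariance, let the segment go from $0$ to
$(0,\dots,0,L)$, with $L>0$ and $u(0)>0$. Fix $r\in(0,1/2]$ so small that
\begin{equation}\label{tube}
Q_{2r}\times[0,L+2r]\subset\Omega\quad\mbox{ and }\quad
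u>0\mbox{ on }Q_{2r}\times\{0\}.
\end{equation}

b) By (\ref{log}), there is $\kappa\in(0,1]$ such that
$|\ln\epsilon|\sqrt{g(\epsilon^6)}\geq2\sqrt N\kappa$ along a sequence
$\epsilon\to0^+$. Fix an integer $n$ with $\ell=L/n\leq\kappa r$, and set
$r_j=(2-j/n)r$ for $j=0,\dots,n$. For all small $\epsilon$ in the sequence,
(\ref{ell}) holds with any $r_j$ in place of $r$.

c) Suppose that $j<n$ and that $u>0$ on the compact set
$Q_{r_j}\times\{j\ell\}$; this is true for $j=0$. On
$Q_{r_{j+1}}$ the function $\psi_{r_j}$ has a positive minimum. Take $\epsilon$
as in b), smaller than this minimum and than the minimum of $u$ on
$Q_{r_j}\times\{j\ell\}$. Lemma \ref{box}, applied to
$Q_{r_j}\times[j\ell,(j+2)\ell]\subset\Omega$, shows that $u>0$ on
$Q_{r_{j+1}}\times\{(j+1)\ell\}$. After $n$ steps we reach $u(0,\dots,0,L)>0$.
\end{proof}

\section{A sharp condition for the Strong Maximum Principle}

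Letting the length of the steps vary, we can replace (\ref{log}) by
\begin{equation}\label{int}
\int_0^{\overline t}\frac{\sqrt{g(t)}}{t}\,dt=+\infty.
\end{equation}

\begin{theorem}\label{sharp}
Assume (M) and (G).

i) If (\ref{int}) holds, a supersolution that attains its minimum in $\Omega$
is constant.

ii) If (\ref{int}) fails and $F$ is the operator (\ref{FN}), then on some open
box there is a non constant supersolution $u\geq0$, of class $C^1$, that
vanishes on half of the box.
\end{theorem}

\begin{remark}
Condition (\ref{log}) implies (\ref{int}), because
$$\frac12|\ln t|\sqrt{g(t)}\leq\int_t^{\sqrt t}\frac{\sqrt{g(s)}}{s}\,ds$$
for small $t$. The converse is false, as shown by
$g(t)=(|\ln t|\ln|\ln t|)^{-2}$.
\end{remark}

For example, let $g(t)=|\ln t|^{-k}$ near zero, with $k>0$. Then the Principle
holds for (\ref{FN}) if and only if $k\leq2$.

\begin{proof}[Proof of Theorem \ref{sharp}]
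a) To prove i), we start as in step a) of the previous proof and assume
(\ref{tube}). Set $\epsilon_{j+1}=\epsilon_j^3$ and
$\theta_j=\epsilon_j^{1/N}$. Here $\epsilon_0\in(0,\overline t^{\,1/6}]$ is so
small that $u\geq\epsilon_0$ on $Q_{2r}\times\{0\}$ and
$\sum_j\theta_j\leq1/2$. Set $r_0=2r$ and $r_{j+1}=(1-\theta_j)r_j$, so that
$r_j\geq r$ for all $j$. Since $g$ is non decreasing,
$$\int_{\epsilon_{j+1}^6}^{\epsilon_j^6}\frac{\sqrt{g(t)}}{t}\,dt
\leq12\,|\ln\epsilon_j|\sqrt{g(\epsilon_j^6)}.$$
By (\ref{int}), the numbers
$$b_j=r\min\Bigl\{1,\ \frac{1}{2\sqrt N}\,|\ln\epsilon_j|\sqrt{g(\epsilon_j^6)}\Bigr\}$$
therefore have infinite sum. Put $\ell_j=b_j$ if
$b_j\geq\epsilon_j|\ln\epsilon_j|/\sqrt{\overline t}$, and $\ell_j=0$
otherwise. The discarded terms have finite sum, so
$h_j=\sum_{m<j}\ell_m\to+\infty$.

b) Suppose that $h_j\leq L$ and $u\geq\epsilon_j$ on $Q_{r_j}\times\{h_j\}$,
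as is the case for $j=0$. We claim that
$$u\geq\epsilon_{j+1}\quad\mbox{ on }Q_{r_{j+1}}\times[h_j,h_{j+1}].$$
This is obvious if $\ell_j=0$. Otherwise Lemma \ref{box} applies with
$r_j,\epsilon_j,\ell_j$. On $Q_{r_{j+1}}$ every factor of $\psi_{r_j}$ is at
least $\sin(\pi\theta_j/2)\geq\theta_j$. Hence
$\psi_{r_j}\geq\theta_j^{N-1}\geq2\epsilon_j$, and the lemma gives
$u\geq\epsilon_j^3$, as claimed. By induction $u(0,\dots,0,L)>0$, and i) follows.

c) To prove ii), define, for $0\leq p\leq\sqrt{\overline t}$,
$$E(p)=\Bigl(\int_0^{p^2}g(t)\,dt\Bigr)^{1/2},\qquad
T(p)=\int_0^p\frac{E'(s)}{s}\,ds.$$
We have $E(p)\leq p\sqrt{g(p^2)}$, and $E'(p)=pg(p^2)/E(p)>0$ for $p>0$. An
integration by parts gives
$$T(p)\leq\frac{E(p)}{p}+\int_0^p\frac{E(s)}{s^2}\,ds
\leq1+\int_0^p\frac{\sqrt{g(s^2)}}{s}\,ds<+\infty.$$
Thus $T$ has a continuous inverse $P:[0,T_0]\to[0,\sqrt{\overline t}\,]$, with
$P(0)=0$ and $P'=P/E'(P)$ on $(0,T_0)$. Set $\phi=E(P)$ on $[0,T_0]$ and
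$\phi=0$ on $[-T_0,0]$. On $(0,T_0)$,
$$\phi'=P\quad\mbox{ and }\quad g(\phi'^2)\,\phi''=\phi>0.$$
In particular $\phi$ is of class $C^1$ across $0$.

d) On $\Omega=(-1,1)^{N-1}\times(-T_0,T_0)$ take $u=\phi(x_N)\cos x_1$. For
$x_N>0$, the monotonicity of $g$ gives
$$F(u)=\bigl(g(\phi'^2\cos^2x_1)\,\phi''-\phi\bigr)\cos x_1\leq0.$$
The functions $a_i(u_{x_i})$ are continuous and vanish for $x_N\leq0$.
Integrating by parts on $\{x_N>\sigma\}$ and letting $\sigma\to0^+$, we see
that $u$ is a supersolution. It is zero for $x_N\leq0$ and positive for $x_N>0$.
\end{proof}

\end{document}
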